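# Exact distribution of relative strategy scores in the Minority Game with sign payoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-$N$ distribution of relative strategy scores in the basic Minority Game with sign payoff and random histories. For every $\alpha=P/N>0$, and on every bounded interval of scaled time $t/N$, we prove that the distribution of score paths converges to the unique solution of a closed problem involving one agent and one history. The agent performs a random walk with memory and correlated steps. We then study long times under the customary stationarity ansatz. The frozen fraction is that of the linear-payoff game at a reduced parameter $\rho\alpha$, where $\rho\to3/\pi$ for large $\alpha$, and the critical point is unchanged. The score distribution of a fickle agent is not exponential, and we give the full distribution to order $1/\alpha$.

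## I. Introduction

Consider $N$ traders who repeatedly take one of two sides of a market and gain only when their side is the less popular one. In the Minority Game of Challet and Zhang [1], each trader has two fixed strategies and follows the one with the better record. In the original rules a strategy gains or loses one point per round, whatever the size of the majority. This is the sign payoff.

Most of the theory concerns the linear payoff, where the reward is proportional to the size of the majority. Challet, Marsili and Zecchina found its stationary state and the transition at $\alpha_c=0.3374\ldots$ by the replica method [2]. Marsili and Challet obtained its stationary score distribution [3]. They also gave a Hamiltonian for nonlinear payoffs, based on a Gaussian form for the attendance, and left the factorization of the score distribution open in that case. Coolen and Heimel solved the linear dynamics with generating functionals [4,5], a method later applied to batch games with polynomial payoffs [6].

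For the sign payoff, the closest work is that of Granath and Perez-Diaz [7]. They model each relative score as a random walk whose jump probabilities depend on its sign, which gives exponential localization for fickle agents and drift for frozen ones. Their model fits simulations well for $\alpha\gtrsim1$. It is an approximation, since it treats the fickle agents as uncorrelated noise and the frozen agents as a typical sample.

In this paper we find the exact limit for all $\alpha$ and prove convergence to it. The equations have the structure familiar from Refs. [4,5]. Rigorous limits of this type are known for Langevin spin glasses [8] and for learning algorithms with regular updates [9]. The closest is Fan and Wang's theorem for stochastic gradient descent [10], whose limit also contains a Poisson process. It assumes twice differentiable updates, and its proof compares the dynamics path by path with a time-discretized version.

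Such a comparison is not available here, because both the choice of strategy and the payoff are discontinuous. A score error of size $\delta$ can change the attendance by $\delta^{1/2}$. Instead we show that the true trajectory is a discretized trajectory with a list of corrections, and that there are few enough lists to control all of them at once.

## II. Definition of the game and outline

There are $N$ agents, with $N$ odd, and $P$ histories. Agent $i$ has strategies $a^\mu_{i,1},a^\mu_{i,2}=\pm1$, with all entries independent and unbiased. In each round a history $\mu$ is drawn uniformly at random, as in the model of Ref. [7].

The relative score $x_i$, half the difference of the two scores, starts at zero. The agent uses strategy 1 ($s_i=1$) if $x_i>0$, uses strategy 2 ($s_i=-1$) if $x_i<0$, and tosses a coin if $x_i=0$. If $\sigma$ is the sign of the sum of the bids, then $x_i$ changes by $-\sigma(a^\mu_{i,1}-a^\mu_{i,2})/2$.

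We use the scaled variables $\tau=t/N$ and $y_i=\sqrt{2/N}\,x_i$, and put

$$W_{\mu i}=\frac{a^\mu_{i,1}-a^\mu_{i,2}}{\sqrt{2N}},\qquad \Omega_\mu=\sum_i\frac{a^\mu_{i,1}+a^\mu_{i,2}}{\sqrt{2N}}.\tag{1}$$

A round with history $\mu$ is called a *visit* to $\mu$. Let $n_\mu$ be the sum of $\sigma$ over past visits to $\mu$. Let $A_\mu$ be $\sqrt{2/N}$ times the attendance that $\mu$ would currently produce. Then

$$A=\Omega+Ws,\qquad y=-W^{\mathsf T}n.\tag{2}$$

We do not order the two strategies, so our distributions correspond to the symmetrized ones of Ref. [7].

### A. Outline and results

Section III defines the limiting process and states our main result, the convergence theorem. It is proved in Appendices A and B.

Sections III A and IV concern $\tau\to\infty$. They give the frozen fraction, the drift velocities, the predictability and the stationary score distribution. These results are derivations under a stationarity ansatz that we state but do not prove.

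## III. Statistical model

A given history is visited only a finite number of times per unit of $\tau$. Each visit moves every score by order $N^{-1/2}$. These moves are aligned with the strategies for that history, so together they change its attendance by order one. We therefore need an effective history as well as an effective agent.

**The effective history.** Take kernels $C$ and $G$. Let $\tau_1<\tau_2<\cdots$ be a Poisson process of rate $1/\alpha$, and let $Z$ be an independent centered Gaussian process with covariance $1+C(\tau,\tau')$. Define

$$A(\tau)=Z(\tau)-\sum_{\tau_j<\tau}G(\tau,\tau_j)\sigma_j,\qquad \sigma_j=\operatorname{sign}A(\tau_j),\qquad n(\tau)=\sum_{\tau_j\le\tau}\sigma_j.\tag{3}$$

To define its response at time $u$, let $v_1<\dots<v_{m-1}$ be the visits before $u$, put $v_m=u$, and introduce shifts $\theta_j$:

$$\sigma_j(\theta)=\operatorname{sign}\Big[Z(v_j)+\theta_j-\sum_{l<j}G(v_j,v_l)\sigma_l(\theta)\Big].\tag{4}$$

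The history produces kernels $r$, $R$ and $K$ through

$$\begin{aligned}r(u)\,\delta_u(dv)+R(u,v)\,dv&=\mathbb E_{\rm visits}\sum_{j\le m}\frac{\partial\,\mathbb E_Z\sigma_m}{\partial\theta_j}\Big|_{\theta=0}\delta_{v_j}(dv),\\ K(u,v)=K(v,u)&=\alpha^{-1}\mathbb E[\operatorname{sign}A(v)\operatorname{sign}A(u)\mid\text{visit at }v],\qquad v<u.\end{aligned}\tag{5}$$

**The effective agent.** Let $\eta$ be a centered Gaussian process with $\eta(0)=0$ and $\mathbb E\,\dot\eta(u)\dot\eta(v)=\delta(u-v)+K(u,v)$. The score obeys

$$y(\tau)=\eta(\tau)-\int_0^\tau D(u)\,du,\qquad D(u)=r(u)s(u)+\int_0^uR(u,v)s(v)\,dv,\tag{6}$$

with $s=\operatorname{sign}y$. The problem is closed by

$$C(u,v)=\mathbb E\,s(u)s(v),\qquad (1+K)\,G(\tau,\cdot)=\mathbb E[s(\tau)\dot\eta(\cdot)]\quad\text{in }L^2[0,\tau].\tag{7}$$

Here $K$ acts as an integral operator. By Gaussian integration by parts, $G(\tau,v)$ is the response of $s(\tau)$ to a kick of the score at time $v$. A *solution* is a set of measurable kernels and associated processes for which the derivatives in (5) exist and (3)–(7) hold.

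**Theorem.** *For every $\alpha>0$ and $T<\infty$, Eqs. (3)–(7) have exactly one solution in law on $[0,T]$. Let $N\to\infty$ with $P/N\to\alpha$. Then the empirical distribution of the linearly interpolated paths $y_1,\dots,y_N$ converges in probability, weakly on $C[0,T]$, to the law of $y$. For each $\tau\in(0,T]$, the empirical distribution of $A_\mu(\tau)$ converges in probability to the law of $A(\tau)$.*

Thus the exact distribution of $x/\sqrt N$ at time $t=N\tau$ is that of $y(\tau)/\sqrt2$, in both phases of the game. The random walks of Ref. [7] have the form (6) with $R=0$ and constant $r$ and $K$. A constant $K$ amounts to a fixed random drift for each agent.

### A. Fraction of frozen agents

For long times in the asymmetric phase we adopt the usual ansatz [4,5]:

- The kernels come to depend only on time differences.
- The responses are integrable, with $\chi=\int_0^\infty G$ and $\hat r=r+\int_0^\infty R>0$.
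- Time averages depend only on the persistent parts of $Z$ and $\dot\eta$.

The rest of this section and Section IV are conditional on this ansatz.

Let $q=C(\infty)$. The persistent part $z$ of $Z$ is Gaussian with variance $1+q$. Let $b(z)$ be the time average of $\operatorname{sign}A$ at given $z$. A constant shift of $Z$ is a shift of $z$, so

$$\hat r=\mathbb E\,b'(z)=\frac{\mathbb E[zb]}{1+q},\qquad K(\infty)=\frac{\mathbb E\,b^2}{\alpha}.$$

The time average of $\dot\eta$ is therefore a Gaussian force $F=\zeta\sqrt{\mathbb E b^2/\alpha}$, with $\zeta$ standard normal.

By (6), an agent with mean strategy $\bar s$ has velocity $F-\hat r\bar s$. Either the velocity vanishes, or $\bar s=\pm1$ has the same sign as the velocity. With $\lambda=\hat r\sqrt{\alpha/\mathbb Eb^2}$ this gives

$$\bar s=\operatorname{sign}(\zeta)\min(1,|\zeta|/\lambda),\qquad \lim_{\tau\to\infty}\frac{y}{\tau}=\frac{\hat r}{\lambda}\operatorname{sign}(\zeta)\,(|\zeta|-\lambda)_+.\tag{8}$$

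The frozen fraction $\phi$, the overlap $q=\mathbb E\bar s^2$ and the susceptibility are then

$$\phi=\operatorname{erfc}\frac{\lambda}{\sqrt2},\qquad q=\phi+\frac{1-\phi-\sqrt{2/\pi}\,\lambda e^{-\lambda^2/2}}{\lambda^2},\qquad\chi=\frac{1-\phi}{\hat r}.\tag{9}$$

Inserting the expression for $\hat r$ into the definition of $\lambda$ gives

$$\lambda^2(1+q)=\rho\,\alpha,\qquad \rho=\frac{(\mathbb E[zb])^2}{\mathbb E z^2\;\mathbb Eb^2}.\tag{10}$$

For $\rho=1$, Eqs. (9) and (10) are those of the linear game [2,4]. The distribution of strategy frequencies for the sign payoff is thus given by the linear formulas at $\rho\alpha$. Since $b$ is bounded, it is not proportional to $z$, and $\rho<1$. The left side of (10) increases with $\lambda$, so the sign payoff freezes strictly more agents than the linear payoff.

By (3), the mean attendance of a history is $z-\chi b/\alpha$. With $\psi=(1-\phi)/\alpha$, the predictability $H$, in the original units, is

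$$\frac HN=\frac12\mathbb E\Big(z-\frac{\chi b}{\alpha}\Big)^2=\frac{1+q}{2}\Big[(1-\psi)^2+\psi^2\Big(\frac1\rho-1\Big)\Big].\tag{11}$$

It can tend to zero only if $\psi\to1$ and $\rho\to1$. These are the conditions that fix $\alpha_c=0.3374\ldots$ in the linear game. The two payoffs therefore share their critical point, as has long been expected. The model of Ref. [7] has no transition.

In general $\rho$ must be computed from (3). For $\alpha\to\infty$ we have $q\to0$ and $b(z)\to\operatorname{erf}(z/\sqrt2)$. Hence $\mathbb Eb^2\to1/3$, $\hat r\to\pi^{-1/2}$ and

$$\rho\to3/\pi\approx0.955.$$

So $\rho$ is close to one at both ends of the phase, in line with the similar frozen fractions reported for the two payoffs in Ref. [7]. In the same limit, the mean square fitness per round is $1/(6\alpha N)$ in the units of $x$. The value in Ref. [7] is $(1/6+1/\pi^2)/(\alpha N)$, which is larger by a factor of about $1.6$.

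## IV. Distributions over $x$

At $\alpha=\infty$ no history is revisited, and (6) is a Brownian motion with drift $-r_0\operatorname{sign}y$, where $r_0=\pi^{-1/2}$. Its stationary density is $p_0=r_0e^{-2r_0|y|}$. This reproduces the localization length $\sqrt{\pi N/8}$ of Ref. [7].

Let $S_\ell(y)$ be the mean of $s$ a time $\ell$ after starting at $y$. It is odd in $y$, and for $y>0$ it equals the probability of not yet having reached zero. This probability and the stationary correlation $C_0$ are

$$\begin{aligned}S_\ell(y)&=\tfrac12\operatorname{erfc}\frac{r_0\ell-y}{\sqrt{2\ell}}-\tfrac12e^{2r_0y}\operatorname{erfc}\frac{r_0\ell+y}{\sqrt{2\ell}},\\ C_0(\ell)&=\Big(1+\frac\ell\pi\Big)\operatorname{erfc}\sqrt{\frac{\ell}{2\pi}}-\frac{\sqrt{2\ell}}{\pi}e^{-\ell/2\pi}.\end{aligned}\tag{12}$$

A unit kick changes the density by $-p_0'=2r_0sp_0$. By reversibility the change a time $\ell$ later is $2r_0p_0S_\ell$, and so $G=2r_0C_0$.

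To order $1/\alpha$ only one earlier visit matters. If it occurred at lag $\ell$, then $A=Z-2r_0C_0\operatorname{sign}Z'$, where $Z$ and $Z'$ have variance 2 and correlation coefficient $\beta=(1+C_0)/2$. Put $w=C_0/\sqrt{\pi(1-\beta^2)}$. Evaluating (5) gives

$$\begin{aligned}r&=r_0+\frac{r_0}{\alpha}\int_0^\infty\big[e^{-C_0^2/\pi}(1+\operatorname{erf}\beta w)-1\big]d\ell,\qquad R(\ell)=-\frac{r_0}{\alpha}\operatorname{erf}w,\\ K(\ell)&=\frac{r_0}{\alpha}\int_0^\infty e^{-z^2/4}\operatorname{erf}\frac{\beta z-2r_0C_0}{2\sqrt{1-\beta^2}}\,dz.\end{aligned}\tag{13}$$

Here $K(\infty)=1/(3\alpha)$ is the variance of $F$.

Consider first an agent with $F=0$. To first order, the memory term adds $-p_0\int RS_\ell\,d\ell$ to the probability current. The correlated noise adds $\int[K-K(\infty)]\,2r_0p_0S_\ell\,d\ell$, by Gaussian integration by parts. Setting the total current to zero gives, for $y>0$,

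$$\frac12\frac{d\ln p}{dy}=-r+\frac{U(y)}{\alpha},\qquad U(y)=\int_0^\infty M(\ell)S_\ell(y)\,d\ell,\tag{14}$$

where $M=\alpha\{2r_0[K-K(\infty)]-R\}$.

Since $U(0)=0$, the distribution is exponential only if $U$ vanishes identically. Using the density of the hitting time of zero,

$$U(y)=ye^{r_0y}\int_0^\infty\frac{e^{-y^2/2\ell-r_0^2\ell/2}}{\sqrt{2\pi\ell^3}}\Big(\int_0^\ell M\Big)d\ell.$$

The integral is a Laplace transform in the variable $1/\ell$, so $U\equiv0$ would imply $M\equiv0$. But expanding (13) for small $C_0$ gives

$$M(\ell)\simeq\frac{4}{\pi^{3/2}}\Big(\frac{2}{\sqrt3}-1\Big)C_0(\ell)>0\qquad(\ell\to\infty).$$

The exponential law, which holds for the linear payoff [3], therefore fails for the sign payoff at order $1/\alpha$.

### A. Full score distribution

The frozen fraction is exponentially small in $\alpha$ and does not enter this expansion. A force $F$ multiplies $p_0$ by $(1-F^2/r_0^2)e^{2Fy}$. Averaging over $F$ and including (14), we find at fixed $y$

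$$p(y)\propto e^{-2r|y|}\Big[1+\frac1\alpha\Big(\frac{2y^2}{3}+2\int_0^{|y|}U(y')\,dy'\Big)+o(\alpha^{-1})\Big].\tag{15}$$

The density of $\tilde x=x/\sqrt N$ is $\sqrt2\,p(\sqrt2\tilde x)$. Every quantity in (15) is given explicitly by (12)–(14).

## V. Summary

We have proved that the relative scores of the sign-payoff game converge to the process (6), for all $\alpha$ and all finite scaled times. Its memory and noise are generated by the repeated visits to a single history. Under the stationarity ansatz, one number $\rho$ relates the frozen fraction to that of the linear game, and the localized scores depart from an exponential by a computable amount. A proof of the ansatz, and the extension to histories generated by the game itself, remain open.

## Appendix A: Uniqueness of the solution

Put $\kappa=e^{-T/\alpha}$. The symbol $\lesssim$ hides constants depending only on $\alpha$ and $T$, and $L$ denotes such a constant. We use the Mecke formula: the expected sum of a function over the visits equals $\alpha^{-1}\int dv$ of its expectation with a visit added at $v$.

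### 1. Bounds on the history

For any assignment of signs to Poisson visits,

$$\kappa\|f\|_2^2\le\alpha\,\mathbb E\Big(\int f\,dn\Big)^2\le(1+T/\alpha)\|f\|_2^2.\tag{A1}$$

The lower bound keeps only the event of exactly one visit. For the effective history, the middle expression is $(f,(1+K)f)$. Thus $1+K\ge\kappa$, and (7) gives $\|G(\tau,\cdot)\|_2\lesssim1$. Also $|K|\le1/\alpha$.

In (4), the probability of a sign sequence $\varepsilon$ is $\Phi(\theta+\theta^\varepsilon)$, where

$$\Phi(\theta)=\mathbb P\big(\varepsilon_j[Z(v_j)+\theta_j]>0\text{ for all }j\big),\qquad\theta_j^\varepsilon=-\sum_{l<j}G(v_j,v_l)\varepsilon_l.$$

Each $Z(v_j)$ has variance at least one, so $\Phi$ is 1-Lipschitz in each argument. Summing over the $2^m$ sequences and averaging over visits shows that $r$ and $R$ are bounded. Moreover $\partial_m\mathbb E\sigma_m\ge0$, and it is at least $\pi^{-1/2}$ when $m=1$. Hence $r\ge\kappa/\sqrt\pi$.

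Suppose the matrix $C(v_j,v_l)$ is at least $1/\Lambda$. We can then split off from $Z$ independent normals of variance $1/\Lambda$, leaving components of variance at least one. Putting all derivatives but one on the density of these normals gives, for all partial derivatives,

$$|\partial\Phi|\le1,\qquad|\partial^2\Phi|\lesssim\Lambda^{1/2},\qquad|\partial^3\Phi|\lesssim\Lambda.\tag{A2}$$

### 2. Bounds on the agent

**Lemma 1.** *Let $K,r,R$ be bounded, with $1+K\ge\kappa$ and $r\ge\kappa/\sqrt\pi$, and let $y$ solve (6).*

*(i) For each $\tau$, the map $\mathcal T:y\mapsto y+\int_0^\cdot D$ is injective on $C[0,\tau]$.*

*(ii) $y(\tau)$ has a density for $\tau>0$. For $0<v_1<\dots<v_m$, the matrix $C(v_j,v_l)$ is at least $1/\Lambda$, where*

$$\Lambda=L^m\prod_{j=2}^m(v_j-v_{j-1})^{-3/4}.\tag{A3}$$

*Proof.* (i) Let two paths have the same image, and let $\delta y,\delta s$ denote their differences. Then $\delta y$ is absolutely continuous, and almost everywhere

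$$\frac{d|\delta y|}{du}\le-r|\delta s|+\int_0^u|R(u,v)|\,|\delta s(v)|\,dv.$$

Where $\delta y\ne0$, this follows from the monotonicity of the sign function. Almost everywhere on $\{\delta y=0\}$ we have $\delta\dot y=0$, so $r\,\delta s=-\int R\,\delta s$ and the inequality holds again. Integration gives

$$0\le-(\inf r-u\sup|R|)\int_0^u|\delta s|.$$

Hence $\delta s=0$ almost everywhere, and $\delta y=0$, on an interval of fixed length. Iterating proves (i).

(ii) An injective Borel map has a Borel inverse on its image, so $y$ is a non-anticipating function of $\eta$. Write $\eta=\sqrt\kappa B+\eta^\circ$, with $B$ a Brownian motion and $\eta^\circ$ an independent Gaussian process. Given $\eta^\circ$, the drift $D$ is bounded and adapted to $B$. Girsanov's theorem gives an equivalent measure $Q$ under which $y=\sqrt\kappa\tilde B+\eta^\circ$, with $\tilde B$ a Brownian motion independent of $\eta^\circ$. The density $dQ/d\mathbb P$ has moments of all orders. In particular $y(\tau)$ has a density.

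Let $v<u$. With $Q$-probability $\gtrsim\sqrt{u-v}$, the centered Gaussian variable $y(v)+\eta^\circ(u)-\eta^\circ(v)$ has modulus at most $\sqrt{u-v}$. On that event, both values of $s(u)$ have conditional probability $\gtrsim1$. So for any function $X\in[-1,1]$ of the path up to $v$, Hölder's inequality gives

$$\sqrt{u-v}\lesssim\mathbb E_Q(s(u)-X)^2\lesssim\big[\mathbb E(s(u)-X)^2\big]^{2/3}.$$

Consequently the squared distance of $s(v_j)$ from the span of the earlier $s(v_l)$ is $\gtrsim(v_j-v_{j-1})^{3/4}$. The determinant of $C(v_j,v_l)$ is the product of these squared distances. Its trace is $m$, so any $m-1$ eigenvalues have product at most $e$. This proves (A3). ∎

### 3. Comparison of two solutions

Take two solutions, one of them primed, and denote differences by $\delta$. Define

$$\Delta_R(u)=|\delta r(u)|+\int_0^u|\delta R(u,v)|\,dv,\qquad\mathcal E(\tau)^2=\|\delta K\|^2_{L^2([0,\tau]^2)}+\int_0^\tau\Delta_R^2.$$

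We first show that the Hellinger distance between the laws of $y$ and $y'$ on $[0,\tau]$ is $\lesssim\mathcal E(\tau)$. By Lemma 1(i), it equals the distance between the laws of $\mathcal Ty=\eta$ and $\mathcal Ty'$.

- The relative entropy between the Gaussian laws of $\eta$ and $\eta'$ is $\lesssim\|\delta K\|_2^2$, since both covariance operators are bounded above and below.
- The process $\mathcal Ty'$ is $\eta'$ plus an adapted drift bounded by $\Delta_R$. By Girsanov's theorem, applied as above, the relative entropy between these two is $\lesssim\int\Delta_R^2$.

The squared Hellinger distance is at most the relative entropy, so the claim follows. In particular $|\delta C|\lesssim\mathcal E(\tau)$ on $[0,\tau]^2$.

For a step function $f$, write $\int f\,d\eta=\int f\,dy+\int fD\,du$. The functional $s(\tau)(\int f\,dy+\int fD\,du)$ has second moment $\lesssim\|f\|_2^2$ under both laws. Its mean therefore changes by $\lesssim\mathcal E(\tau)\|f\|_2$ when the law is changed. Replacing $D$ by $D'$ changes it by at most the same order. With (7) and (A1), we conclude that

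$$\sup_{[0,\tau]^2}|\delta C|+\|\delta G(\tau,\cdot)\|_2\lesssim\mathcal E(\tau).\tag{A4}$$

Now fix $v_1<\dots<v_m=u$ and put $g=\sum_{l<j}|\delta G(v_j,v_l)|$. Interpolate linearly between the two sets of kernels, which preserves the bound $1/\Lambda$. A change of covariance acts on $\Phi$ as $\frac12\sum\delta C(v_j,v_l)\partial_j\partial_l$. So (A2) and (A4) give

$$|\delta\,\partial_j\mathbb E\sigma_m|\le L^m\big(\Lambda\,\mathcal E(u)+\Lambda^{1/2}g\big),\qquad|\delta\,\mathbb E\sigma_j\sigma_m|\le L^m\big(\Lambda^{1/2}\mathcal E(u)+g\big).$$

Integration over the $k=m-1$ ordered visit times gives

$$\int\Lambda\le\frac{L^m}{\Gamma(1+k/4)},\qquad\int g^2\le\frac{L^m}{k!}\,\mathcal E(u)^2.$$

The first is a Dirichlet integral, and the second follows from (A4). We apply the Cauchy–Schwarz inequality and sum over $k$. The series converge, and

$$\Delta_R(u)+\|\delta K(u,\cdot)\|_{L^2[0,u]}\lesssim\mathcal E(u).$$

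Hence $\mathcal E(\tau)^2\lesssim\int_0^\tau\mathcal E^2$, and Gronwall's lemma gives $\mathcal E=0$. The two solutions have the same kernels and the same laws.

## Appendix B: Convergence of the game

We show that the empirical distributions are tight and that every limit point solves (3)–(7). Together with Appendix A, this proves both existence and convergence. We may take $T$ to be an integer. "With high probability" refers to $N\to\infty$ with all other parameters fixed.

### 1. Regularity at finite $N$

Let the rounds occur at the jumps of a Poisson process of rate $N$. Each history then has an independent clock of rate $N/P$. The time change is uniformly $o(1)$, and is harmless by the tightness and the estimate (B3) below. We toss the coins for ties immediately after each round, so that $s$ and $A$ are defined at all times.

With high probability $\|W\|\lesssim1$, $|\Omega|^2\lesssim N$, and $\max_{ij}|(W^{\mathsf T}W)_{ij}-\alpha\delta_{ij}|\to0$. For fixed small $\delta$ we also have, with high probability,

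$$\max_{s\in\{\pm1\}^N}\frac1P\#\{\mu:|\Omega_\mu+(Ws)_\mu|\le\delta\}\lesssim\frac1{\ln(1/\delta)}.\tag{B1}$$

Indeed, for fixed $s$ these are independent events of probability $O(\delta)$. The probability that a fraction $\vartheta$ of them occurs for some $s$ is at most $2^{N+P}(L\delta)^{\vartheta P}$, and we take $\vartheta$ to be a large multiple of $1/\ln(1/\delta)$.

The score vector is a martingale plus the integral of the drift $-(N/P)W^{\mathsf T}\operatorname{sign}A$, whose squared norm is $\lesssim N$. The martingale components have jumps $O(N^{-1/2})$ and brackets $(N/P)(W^{\mathsf T}W)_{ij}\tau$. Any two therefore converge to independent Brownian motions. It follows that the empirical path distributions are tight, with continuous limits.

Next we bound the number of small scores. In a time interval of length $\ell$, the drift moves a fraction $\lesssim\ell^2/\delta^2$ of the agents by more than $\delta$. The martingale increment alone brings a fraction $\lesssim\delta/\sqrt\ell$ to within $2\delta$ of zero, with high probability. This follows from the martingale central limit theorem for pairs, conditional on the past, and Chebyshev's inequality. Taking $\ell=\delta^{6/5}$ gives

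$$N^{-1}\#\{i:|y_i(\tau)|\le\delta\}\lesssim\delta^{2/5}\qquad(\tau\ge\delta^{6/5}).\tag{B2}$$

Divide $[0,T]$ into $J$ blocks of dyadic length $\Delta$, and let $[\tau]$ be the last grid point not exceeding $\tau$. By (2) and the law of large numbers for the clocks, $|y(\tau)-y([\tau])|^2\lesssim N\Delta$ uniformly in $\tau$. Using (B2) with $\delta=\Delta^{5/12}$, we get

$$|s(\tau)-s([\tau])|^2+|A(\tau)-A([\tau])|^2\lesssim N\Delta^{1/6}\qquad([\tau]\ge\sqrt\Delta).\tag{B3}$$

Call a visit to $\mu$ at time $\tau$ *irregular* if it lies in the first block or if its sign differs from that of $A_\mu([\tau])$. By (B3), and (B1) with $\delta=\Delta^{1/24}$, irregular visits occur at rate $\lesssim N/\ln(1/\Delta)$ once $[\tau]\ge\sqrt\Delta$. Their total number is therefore $\lesssim N/\ln(1/\Delta)$ with high probability.

Record for each agent its path. Record for each history $\Omega_\mu$, the signed visits, and $A_\mu$ at positive dyadic times. The pair of empirical distributions is tight. Let $\nu$ be any point in the support of a subsequential limit of its law. Along that subsequence, every neighborhood of $\nu$ has probability bounded away from zero.

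From now on $\mathbb E$ refers to $\nu$. Under $\nu$:

- The visits are Poisson with rate $1/\alpha$.
- The expected number of irregular visits tends to zero with $\Delta$.
- Neither $y(\tau)$ nor $A(\tau)$ has an atom at zero, by (B2) and (B1).

In particular $s=\operatorname{sign}y$ is continuous in $L^2$ on $(0,T]$. We define $C$ as its correlation function.

### 2. Gaussian strategies

Fix $\Delta$ and the clocks. A *configuration* is an arbitrary choice of vectors $s^1,\dots,s^J\in\{\pm1\}^N$ and of a sign for every visit. It defines $n^k$ at the grid times, and then $y^k$ and $A^k$ through (2). Its *grid data* are the empirical distributions of $(s_i^k,y_i^k)_k$ and of $(\Omega_\mu,c^k_\mu,n_\mu^k,A_\mu^k)_k$, where $c_\mu^k$ counts the visits in block $k$.

**Lemma 2.** *Replace the entries $a_{i,j}^\mu$ by standard normals. For every neighborhood of the grid marginal of $\nu$, some configuration has grid data in that neighborhood, with probability bounded away from zero along the subsequence.*

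*Proof.* We use Lindeberg's replacement method [11]. Take finitely many bounded test functions with three bounded derivatives. Let $\mathcal H$ be the sum of the squared differences between their empirical averages and their $\nu$-averages. Put

$$\mathcal F=-(\beta N)^{-1}\ln\sum_{\rm configurations}e^{-\beta N\mathcal H}.$$

There are $e^{O(N)}$ configurations, so $\mathcal F=\min\mathcal H+O(1/\beta)$.

Let $V_\mu$ be the number of visits to $\mu$. For $p\le3$, the $p$th derivative of $N\mathcal H$ in one entry $a^\mu_{i,j}$ is $O((1+V_\mu)^pN^{-p/2})$. At fixed $\beta$, the third derivative of a smooth bounded function of $\mathcal F$ is thus $O((1+V_\mu)^3N^{-5/2})$. The first two moments of the entries agree, so replacing all $2NP$ of them changes its expectation by $O(N^{-1/2})$. For binary entries, the game itself supplies a configuration with small $\mathcal H$. Taking $\beta$ large proves the lemma. ∎

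With Gaussian entries, $W$ has independent $\mathcal N(0,1/N)$ entries and $\Omega$ is an independent standard normal vector. By a diagonal argument, we can choose realizations and configurations whose grid data converge to those of $\nu$. We can also require them to lie in any prescribed events of probability tending to one.

In these configurations, $s_i^k=\operatorname{sign}y_i^k$ with $o(N)$ exceptions, and there are $\lesssim N/\ln(1/\Delta)$ irregular visits. After altering $o(N)$ agents, we may assume that only patterns $(s_i^1,\dots,s_i^J)$ of positive $\nu$-probability occur. The $s^k$ then satisfy the same linear relations as under $\nu$. The $n^k$ are linearly independent by (A1). Hence the Gram–Schmidt coefficients used below converge.

### 3. Conditioning with a list of corrections

A *list* specifies the exceptional entries $s_i^k$, the signs in the first block, and the irregular visits in later blocks. Given its list, a configuration is recovered by computing

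$$n^1\to y^1\to s^1\to A^1\to n^2\to\cdots,$$

which takes $2J$ multiplications by $W^{\mathsf T}$ or $W$.

There are $O(N)$ visits in all. A binomial estimate therefore shows that our lists belong to a family, fixed given the clocks, of size at most

$$\exp[\epsilon_\Delta^2\min(N,P)/4],\qquad\epsilon_\Delta\to0\text{ as }\Delta\to0.\tag{B4}$$

Fix one list and apply Gaussian conditioning [12]. Use the inner product $\langle u,v\rangle=u\cdot v/N$ on both $\mathbb R^N$ and $\mathbb R^P$. Let $e_k$ and $f_k$ be the Gram–Schmidt vectors of the $s^k$ and the $n^k$. With $\Pi$ denoting orthogonal projection and $\xi,\xi'$ auxiliary standard normals, define

$$\begin{aligned}h_k&=(1-\Pi^e_{<k})W^{\mathsf T}f_k+N^{-1/2}\sum_{j<k}\xi_{kj}e_j,\\ g_k&=(1-\Pi^f_{\le k})We_k+N^{-1/2}\sum_{j\le k}\xi'_{kj}f_j.\end{aligned}$$

If $s^k$ or $n^k$ lies in the span of its predecessors, we set $e_k$ or $f_k$ to zero and take a fresh normal vector for $g_k$ or $h_k$. The same auxiliary variables serve for all lists.

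At every step, the part of $W$ orthogonal to the earlier multiplications is independent of their results. Thus $h_1,g_1,\dots,h_J,g_J$ are independent standard normal vectors, independent of $\Omega$ and the clocks. Up to errors tending to zero in the norm of $\langle\cdot,\cdot\rangle$, the nonzero $e_k,f_k$ satisfy

$$W^{\mathsf T}f_k=h_k+\sum_je_j\langle g_j,f_k\rangle,\qquad We_k=g_k+\sum_jf_j\langle h_j,e_k\rangle.\tag{B5}$$

Also $\langle h_j,e_k\rangle\to0$ for $j>k$.

We now use concentration of the quadratic Wasserstein distance, as in Ref. [13]. The distance between the empirical distribution of $(h_{1i},\dots,h_{Ji})$ and the standard normal law is an $N^{-1/2}$-Lipschitz function of $h$, and its mean tends to zero. By Gaussian concentration, it exceeds $\epsilon_\Delta+o(1)$ with probability at most $e^{-N\epsilon_\Delta^2/2}$. Given the clocks, the same argument applies to $(c_\mu,\Omega_\mu,g_\mu)$, with $P$ in place of $N$. The exponents do not depend on $J$. By (B4), both bounds hold for all lists simultaneously, with high probability.

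We apply this to the chosen configurations and let $N\to\infty$ along a subsequence. Up to vanishing errors, $e,f,h,g$ are linear combinations of the grid data with bounded coefficients. They therefore converge to random variables on the probability spaces of $\nu$. The inner products converge to $\mathbb E$ for agents and to $\alpha\mathbb E$ for histories, because in each one a factor is uniformly square integrable. We obtain the following.

**Property (W).** The vector $h$ can be coupled to a standard normal vector with total mean square error at most $\epsilon_\Delta^2$. With the same error, $(c,\Omega,g)$ can be coupled to Poisson counts and an independent standard normal vector.

At a grid time $\tau$, Eq. (B5) becomes

$$y(\tau)=\eta^\Delta(\tau)-Y^\Delta(\tau),\qquad A(\tau)=Z^\Delta(\tau)-\int G^\Delta(\tau,v)\,dn(v),\tag{B6}$$

where

$$\begin{aligned}\eta^\Delta(\tau)&=-\sum_j\alpha\mathbb E[n(\tau)f_j]\,h_j,&Y^\Delta(\tau)&=\sum_j\alpha\mathbb E[n(\tau)g_j]\,e_j,\\ Z^\Delta(\tau)&=\Omega+\sum_j\mathbb E[s(\tau)e_j]\,g_j,&\int G^\Delta(\tau,v)\,dn(v)&=-\sum_j\mathbb E[s(\tau)h_j]\,f_j.\end{aligned}$$

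Here $G^\Delta(\tau,\cdot)$ is a step function supported in $[0,\tau]$. By (W) and (A1),

$$\|G^\Delta(\tau,\cdot)\|_2\lesssim1,\qquad\|G^\Delta(\tau,\cdot)-G^\Delta(\tau',\cdot)\|_2\lesssim\|s(\tau)-s(\tau')\|_{L^2}.\tag{B7}$$

Directly from the definitions, for grid times $u$ and $\tau$,

$$\alpha\mathbb E\Big[n(u)\int G^\Delta(\tau,v)\,dn(v)\Big]=\mathbb E[\eta^\Delta(u)s(\tau)].\tag{B8}$$

### 4. Removing the grid

**The history.** Fix a dyadic $\tau>0$, and let $\mathcal O$ be the event of exactly one visit in $[0,T]$. On $\mathcal O$, the sign of a regular visit is $\sigma_1=\operatorname{sign}Z^\Delta([\tau_1])$. For centered jointly Gaussian variables of variance 2 and covariance $1+C$, we have $\mathbb E[Z\operatorname{sign}Z']=(1+C)/\sqrt\pi$.

By (B6) and (W), it follows that

$$\mathbb E[A(\tau)\sigma_1f(\tau_1);\mathcal O]=\frac\kappa\alpha\int f(v)\Big[\frac{1+C(\tau,[v])}{\sqrt\pi}-G^\Delta(\tau,v)\Big]dv+o(1),$$

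uniformly over grid step functions $|f|\le1$ supported in $[\Delta,\tau]$. The left side is the integral of $f$ against a fixed $L^1$ function, whose block averages converge in $L^1$. So $G^\Delta(\tau,\cdot)$ converges in $L^1$ to a limit $G(\tau,\cdot)$, and by (B7) also weakly in $L^2$.

Consequently $Z^\Delta(\tau)$ converges in $L^1$ to $Z(\tau)=A(\tau)+\int G(\tau,v)\,dn(v)$. By (W), $Z$ is Gaussian with covariance $1+C$ and is independent of the visit times. By (B7), both $G$ and $Z$ extend continuously in $L^2$ to all $\tau\in(0,T]$.

Put $\hat A_j=Z(\tau_j)-\sum_{l<j}G(\tau_j,\tau_l)\sigma_l$. This continuity and the Mecke formula give

$$\mathbb E\sum_{j:\,\tau_j>\Delta}|\hat A_j-A([\tau_j])|\to0.$$

Given the visit times, $Z(\tau_j)$ has a density and there are finitely many sign sequences. Hence $\hat A_j\neq0$ almost surely. The expected number of irregular visits tends to zero, so $\sigma_j=\operatorname{sign}\hat A_j$. This is (3).

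**The agent.** Let $\gamma$ be jointly Gaussian with $Z$, with $(\gamma,Z)$ independent of the visit times. The Mecke formula gives $\alpha\mathbb E[\gamma n(\tau)]=\int_0^\tau\mathbb E[\gamma\operatorname{sign}A(u)]\,du$. Gaussian integration by parts then yields

$$\alpha\mathbb E[\gamma n(\tau)]=\int_0^\tau\Big\{r(u)\mathbb E[\gamma Z(u)]+\int_0^uR(u,v)\mathbb E[\gamma Z(v)]\,dv\Big\}du.\tag{B9}$$

We do not yet know that the covariance of $Z$ is nonsingular, so this step needs a regularization. Add independent normals of variance $\delta$ to the $Z(v_j)$ in (4), and integrate by parts. The kernels (5) are bounded uniformly in $\delta$, by Appendix A.1. Let $\delta\to0$ along a sequence on which they converge weak-*. The left side converges because $A$ has no atom at zero. This proves (B9) with bounded kernels, independent of $\gamma$, and with $r\ge\kappa/\sqrt\pi$.

Define $D$ by (6) with these kernels, and put $Y(\tau)=\int_0^\tau D$. We claim that $Y^\Delta(\tau)\to Y(\tau)$ in $L^2$ for dyadic $\tau$.

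Take any unit vectors $e^\Delta=\sum w_je_j$ in the span of the grid values of $s$, and put $g^\Delta=\sum w_jg_j$, summing over the nonzero $e_j$. Along a subsequence, $e^\Delta$ converges weakly to some $e$. Along a further one, $g^\Delta$ converges in law to some $\gamma$, jointly with $Z$ and the signed visits. By (W), $\gamma$ is as required in (B9), and $\mathbb E[\gamma Z(v)]=\mathbb E[e\,s(v)]$. Therefore

$$\mathbb E[e^\Delta Y^\Delta(\tau)]=\alpha\mathbb E[g^\Delta n(\tau)]\to\alpha\mathbb E[\gamma n(\tau)]=\mathbb E[e\,Y(\tau)]=\lim\mathbb E[e^\Delta Y(\tau)].$$

So the projection of $Y^\Delta-Y$ onto the grid span tends to zero. The variable $Y^\Delta$ lies in that span, and the distance of $Y$ from it tends to zero by the $L^2$ continuity of $s$. This proves the claim.

It follows that $\eta^\Delta\to\eta:=y+Y$ in $L^2$. By (W), $\eta$ is centered Gaussian with covariance $\alpha\mathbb E\,n(u)n(v)$, so $\dot\eta$ has covariance $\delta+K$. This is (6).

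Lemma 1(ii) now shows that the matrices $C(v_j,v_l)$ are nonsingular. The derivatives in (5) therefore exist, and the regularized kernels converge to them by dominated convergence. Finally, letting $\Delta\to0$ in (B8) and using continuity in time gives (7).

Thus every $\nu$ is a solution, and by Appendix A there is only one. This proves convergence in probability of the score paths, and of the attendance at dyadic times. The estimate (B3) extends the latter to all $\tau>0$. ∎
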